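\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\ophi}{\overline{\phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Cox rings of resolutions via binary forms]
{Cox rings of minimal resolutions of surface quotient singularities via binary forms}
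\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Donten-Bury described the Cox ring of the minimal resolution of $\C^2/G$ in two ways: by a trinomial equation, and by generators in a ring of Laurent polynomials over $\C[a,b]^{[G,G]}$. We derive both descriptions from one short argument, based on the factorization of binary forms into linear factors. It applies to all groups at once and uses neither invariant-theoretic quotients by tori nor the structure theory of Cox rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety whose class group is free of finite rank, and let $\Lambda$ be a group of divisors which maps isomorphically onto $\Cl(X)$. The Cox ring of $X$ is
$$\Cox(X)=\bigoplus_{D\in\Lambda}\Gamma(X,\O_X(D)),$$
where sections are multiplied as rational functions. Up to a graded isomorphism it does not depend on $\Lambda$. The grading amounts to an action of the Picard torus $T=\Hom(\Cl(X),\C^*)$ on its spectrum.

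We are concerned with the minimal resolution $X$ of $\C^2/G$, where $G\subset GL(2,\C)$ is finite. By the Chevalley--Shephard--Todd theorem one may take $G$ small, that is, without pseudo-reflections. For cyclic $G$ the surface $X$ is toric and $\Cox(X)$ is a polynomial ring \cite[Ch.~5]{CLS}. For all other groups Donten-Bury proved two theorems \cite[Thms.~5.3 and~6.12]{DB}. The first says that $\Spec\Cox(X)$ is the hypersurface defined by a trinomial, which is read off from the resolution diagram. The second gives generators of $\Cox(X)$ as a subring of $\C[a,b]^{[G,G]}\otimes\C[T]$. We give a short proof of both (Theorems~\ref{thm_equation} and~\ref{thm_generators}).

The argument runs as follows. A section of a line bundle on $X$ is a polynomial on $\C^2$, and its homogeneous parts are again sections. A homogeneous part vanishes on a union of $G$-orbits of lines, so it is a product of equations of such orbits. Three orbits are special, and the equations of all the others lie in one pencil. This gives the generators. The three special members of the pencil are linearly dependent, which gives the trinomial, and a count of dimensions shows that there is no other relation. Apart from basic facts on divisors and dimension, we use only the Riemann--Hurwitz formula, the Hirzebruch--Jung resolution of a cyclic quotient, and negative definiteness of the intersection matrix of a resolution.

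Several other approaches are known. Facchini, Gonz\'alez-Alonso and Laso\'n \cite{FGAL} treat Du Val singularities type by type, using a vanishing theorem and an induction on degrees. The proof in \cite{DB} starts from the hypersurface, embeds its quotient in a toric threefold, identifies this quotient with $X$ with the help of the classification of the groups, and then applies the GIT characterization of Cox rings. The trinomial can also be deduced from the theory of torus actions of complexity one, due to Hausen and S\"u\ss{} \cite{HS} for complete varieties (see also \cite[Sect.~4.4]{ADHL}) and to Hausen and Wrobel \cite{HW} for non-complete ones. That theory lifts the action to the universal torsor and computes the Cox ring of a non-separated orbit space. To apply it to $X$ one needs the classical description of the resolution, as we do. In our proof the general theory is replaced by Lemma~\ref{lem_class_group} and section~\ref{section_spectrum}, which yield the second theorem as well.

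The ingredients have precedents. The three special forms and their relation are Klein's \cite{Klein}, and the construction of $X$ is Brieskorn's \cite{Brieskorn}. The embedding of $\Cox(X)$ in a ring of Laurent polynomials was defined for resolutions in any dimension by Donten-Bury and Wi\'sniewski \cite{DBW}, and its image is studied by means of valuations in \cite{DBG,Yamagishi}. The principle that eigensections have invariant divisors, almost all of which move in a pencil, underlies the work on complexity one, see \cite{Knop,HS,Ponomareva,Vezier}; it is the closest antecedent of Proposition~\ref{prop_images}. Our contribution is to apply this principle after embedding the Cox ring, where it becomes a statement about binary forms and needs no theory. The realization of $X$ in a toric threefold, an intermediate result of \cite{DB}, is neither used nor reproved here.

\subsection{Outline of the paper}
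Section~\ref{section_background} contains the classical facts on $G$ and $X$. We prove them, so that nothing depends on the classification of the groups. In section~\ref{section_torus} we find $\Cl(X)$ and write down the trinomial. Section~\ref{section_spectrum} contains the main argument and the first theorem. The second theorem and an example are in section~\ref{section_generators}.

\section{Background}\label{section_background}

From now on $G\subset GL(2,\C)$ is finite, small and not cyclic, and $X$ is the minimal resolution of $\C^2/G$. Smallness means that $G$ acts freely on $\C^2\setminus\{0\}$. The coordinates on $\C^2$ are $a,b$, so $\C(X)=\C(a,b)^G$. A \emph{form} is a nonzero homogeneous polynomial in $a,b$, and a \emph{line} in $\C^2$ always passes through the origin.

\subsection{Groups}
Let $Z$ be the subgroup of scalar matrices in $G$ and let $N=|G/Z|$. The group $G/Z$ acts faithfully on the set $\P^1$ of lines, so the quotient map $\P^1\to\P^1/G\simeq\P^1$ has degree $N$. We call an orbit in $\P^1$ \emph{special} if it has fewer than $N$ elements, and \emph{ordinary} otherwise.

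\begin{lem}\label{lem_orbits}
There are exactly three special orbits $O_1,O_2,O_3$. The integers $p_i=N/|O_i|\geq2$ satisfy $1/p_1+1/p_2+1/p_3>1$.
\end{lem}

\begin{proof}
The stabilizer $G_\ell$ of a line $\ell$ acts faithfully on $\ell$. Hence it is cyclic, and $G_\ell\neq G$. It follows that $N>1$ and that $2\leq p_i<N$ for each special orbit. The Riemann--Hurwitz formula reads
$$\sum_i(1-1/p_i)=2-2/N.$$
Each summand is at least $1/2$ and less than $1-1/N$, so there are exactly three of them. Then $\sum_i1/p_i=1+2/N$.
\end{proof}

\begin{defn}
The \emph{ground form} $\sigma_i$ is the product of linear equations of the lines in $O_i$.
\end{defn}

The map $\P^1\to\P^1/G$ is given by two forms of degree $N$, and the equations of its fibres are their nonzero linear combinations. Thus $\sigma_1^{p_1},\sigma_2^{p_2},\sigma_3^{p_3}$ are pairwise non-proportional elements of a two-dimensional vector space. We rescale the ground forms so that
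\begin{equation}\label{eq_klein}
\sigma_1^{p_1}+\sigma_2^{p_2}+\sigma_3^{p_3}=0.
\end{equation}
The product of the equations of the lines in an ordinary orbit lies in the same space, so it equals
\begin{equation}\label{eq_pencil}
\lambda\sigma_1^{p_1}+\mu\sigma_2^{p_2}\qquad\text{for some }\lambda,\mu\in\C.
\end{equation}

\subsection{The resolution}
By a \emph{chain} we mean a sequence of smooth curves in which neighbours meet transversally at one point and all other pairs are disjoint. We use two standard facts on surfaces.

First, the intersection matrix of the exceptional curves of a resolution of a normal surface singularity is negative definite \cite{Mumford}.

Second, let $0<q<p$ be coprime and let the $p$-th roots of unity act on the plane by $(u,v)\mapsto(\zeta u,\zeta^qv)$. On the minimal resolution of the quotient there is a chain $E_0,E_1,\ldots,E_{r+1}$ with $r\geq1$. Here $E_0$ and $E_{r+1}$ are the strict transforms of the images of $\{v=0\}$ and $\{u=0\}$, and $E_1,\ldots,E_r$ are the exceptional curves. The latter are rational, and the numbers $-E_j^2\geq2$ are the entries of the Hirzebruch--Jung continued fraction of $p/q$. Moreover,
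\begin{equation}\label{eq_HJ}
\ddiv(u^p)=\sum_{j=1}^{r+1}\alpha_jE_j,\qquad
\ddiv(v^p)=\sum_{j=0}^{r}\beta_jE_j,
\end{equation}
where all coefficients are positive and $\alpha_1=1$, $\alpha_{r+1}=\beta_0=p$, $\beta_1=q$. See \cite[Sect.~10.2]{CLS} or \cite[Sect.~III.5]{BHPV}.

\begin{prop}[cf.~\cite{Brieskorn}]\label{prop_resolution}
The map $(\C^2\setminus\{0\})/G\to\P^1/G$ extends to a morphism $\pi\colon X\to\P^1/G$ with a section $E_0$, and the following holds.
\begin{enumerate}
\item The fibre over an ordinary orbit is reduced and irreducible. The fibre over $O_i$ is
$$F_i=\sum_{j=1}^{n_i+1}\alpha_{i,j}E_{i,j},\qquad \alpha_{i,1}=1,\quad\alpha_{i,n_i+1}=p_i,$$
where $n_i\geq1$ and $E_0,E_{i,1},\ldots,E_{i,n_i+1}$ is a chain.
\item The exceptional curves of $X\to\C^2/G$ are $E_0$ and the $E_{i,j}$ with $j\leq n_i$.
\item Multiplication by any nonzero scalar on $\C^2$ induces an automorphism of $X$ which preserves every $E_{i,j}$.
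\item The generic fibre of $\pi$ is the affine line over the field $K=\C(\P^1/G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the blow-up of $\C^2$ at the origin. It is a line bundle over $\P^1$, and its zero section descends to a section $\overline{E}$ of $B/G\to\P^1/G$. Let $X'$ be the minimal resolution of $B/G$ and $E_0$ the strict transform of $\overline{E}$. Then $X'$ is a resolution of $\C^2/G$. We prove (1)--(4) for $X'$ and then check that $X'=X$.

Fix a line $\ell$ and put $p=|G_\ell/Z|$. Choose coordinates in which $\ell=\{a=0\}$ and $G_\ell$ is diagonal. Near the fibre over $\ell$ the surface $B$ has coordinates $a/b$ and $b$, so $B/Z$ has coordinates $u=a/b$ and $v=b^{|Z|}$. The cyclic group $G_\ell/Z$ acts faithfully on $u$, because only scalars fix $u$. It also acts faithfully on $v$, because $G_\ell$ acts faithfully on $\ell$. Hence, over a small disc around the image of $\ell$, the surface $B/G$ is the quotient of $\{|u|<\varepsilon\}\times\C$ by $(u,v)\mapsto(\zeta u,\zeta^qv)$, where $\zeta^p=1$ and $q$ is prime to $p$. The map to the disc is $u^p$, and $\overline{E}$ is the image of $\{v=0\}$. For an ordinary orbit $p=1$. For $O_i$ we have $p=p_i$ and $q=q_i$ with $0<q_i<p_i$. Now (1) and (2) follow from~\eqref{eq_HJ}.

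Scalars act on $B/G$, hence on its minimal resolution. They preserve $E_0$ and each fibre, so they preserve each member of the three chains. This is (3).

The generic fibre of $B\to\P^1$ is the spectrum of $\C(a/b)[b]$, the ring spanned by homogeneous rational functions of non-negative degree. Among the $G$-invariant homogeneous elements of this ring let $w$ have the least positive degree. By division with remainder of degrees, any other one is a power of $w$ times an invariant of degree $0$. So $\C(a/b)[b]^G=K[w]$, which is (4).

Finally, by \eqref{eq_HJ} the pull-back of $\overline{E}$ to $X'$ is a $\Q$-divisor
$$\Delta=E_0+\sum_i\frac{q_i}{p_i}E_{i,1}+(\text{a combination of the $E_{i,j}$ with $2\leq j\leq n_i$}).$$
Being a pull-back, it is orthogonal to all $E_{i,j}$ with $j\leq n_i$. Negative definiteness and Lemma~\ref{lem_orbits} give
$$0>\Delta^2=\Delta\cdot E_0=E_0^2+\sum_i q_i/p_i>E_0^2+1.$$
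So every exceptional curve of $X'\to\C^2/G$ has self-intersection at most $-2$, and $X'=X$.
\end{proof}

\begin{notation}
The number of exceptional curves is $n=1+n_1+n_2+n_3$. The curves $E_{i,1},\ldots,E_{i,n_i}$ form the $i$-th \emph{branch} of the resolution diagram. We write $C_i=E_{i,n_i+1}$ for the non-exceptional component of $F_i$. Fibres of $\pi$ over ordinary orbits are called \emph{ordinary}.
\end{notation}

\section{The action of the Picard torus}\label{section_torus}

\subsection{The class group}
Let $\Lambda$ be the group generated by the following $n$ divisors: $F_1$, and $E_{i,j+1}$ for $i=1,2,3$ and $1\leq j\leq n_i$.

\begin{lem}\label{lem_class_group}
The maps $\Lambda\to\Cl(X)\to\Z^n$ are isomorphisms, where the second one takes intersection numbers with the exceptional curves.
\end{lem}

\begin{proof}
The generic fibre of $\pi$ has trivial class group, so $\Cl(X)$ is generated by components of fibres. Every fibre is linearly equivalent to $F_1$, and $F_i-E_{i,1}\in\Lambda$ because $\alpha_{i,1}=1$. Hence the first map is onto.

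The fibre $F_1$ has degree $1$ on $E_0$ and degree $0$ on the other exceptional curves. The curve $E_{i,j+1}$ meets $E_{i,j}$ once, and it misses $E_0$, the curves $E_{i,k}$ with $k<j$, and the other branches. So the images in $\Z^n$ of the $n$ generators of $\Lambda$ form a unitriangular matrix. The composition is therefore an isomorphism, and the lemma follows.
\end{proof}

\begin{notation}
By the lemma, $\C[T]$ is the ring of Laurent polynomials in $n$ variables $t_0$, $t_{i,j}$, one for each exceptional curve. The character of $T$ given by a divisor $D$ is
$$t^D=t_0^{D\cdot E_0}\prod_{i=1}^3\prod_{j=1}^{n_i}t_{i,j}^{D\cdot E_{i,j}}.$$
In particular $t^{C_i}=t_{i,n_i}$, and $t^F=t_0$ for every fibre $F$ of $\pi$.
\end{notation}

\subsection{The hypersurface}

\begin{constr}\label{constr_S}
Let $A$ be the polynomial ring in $n+3$ variables $y_0$, $y_{i,j}$, $x_i$, where $i=1,2,3$ and $1\leq j\leq n_i$. We grade it by $\Cl(X)$, giving these variables the classes of $E_0$, $E_{i,j}$, $C_i$ respectively. Put
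$$M_i=y_{i,1}^{\alpha_{i,1}}\cdots y_{i,n_i}^{\alpha_{i,n_i}}\,x_i^{p_i},\qquad
S=\{M_1+M_2+M_3=0\}\subset\C^{n+3}.$$
\end{constr}

\begin{rem}
This is the hypersurface of \cite{DB}. Indeed, with $\alpha_{i,0}=0$ and $\alpha_{i,1}=1$, the equalities $F_i\cdot E_{i,j}=0$ for $1\leq j\leq n_i$ read
$$\alpha_{i,j+1}=(-E_{i,j}^2)\,\alpha_{i,j}-\alpha_{i,j-1},$$
and this recursion defines the exponents there. The torus action is also the same, since the degrees of the variables, viewed in $\Z^n$, are the columns of the extended intersection matrix of \cite{DB}.
\end{rem}

\section{The equation of the Cox ring}\label{section_spectrum}

We map both $A$ and $\Cox(X)$ to $\C[a,b]\otimes\C[T]$ and compare the images. On $A$ we define a homomorphism $\ophi$ by
$$\ophi(y_0)=t^{E_0},\qquad\ophi(y_{i,j})=t^{E_{i,j}},\qquad\ophi(x_i)=\sigma_i\,t^{C_i}.$$
The exponents of $M_i$ are the multiplicities in $F_i$, so
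\begin{equation}\label{eq_monomials}
\ophi(M_i)=\sigma_i^{p_i}\,t^{F_i}=\sigma_i^{p_i}\,t_0.
\end{equation}

To define the other map, consider the natural morphism $\kappa\colon\C^2\setminus\{0\}\to X$. Its image is the complement of the exceptional curves, and it is \'etale because $G$ acts freely. For a divisor $D$ on $X$ let $h_D\in\C(a,b)$ be a function with divisor $\kappa^*D$. It is unique up to a constant factor, and it is a polynomial if $D$ is effective. It equals $1$ for an exceptional curve, $\sigma_i$ for $C_i$, and a form \eqref{eq_pencil} for an ordinary fibre.

For $D\in\Lambda$ we fix the constant by putting $h_D=\sigma_1^{c_1}\sigma_2^{c_2}\sigma_3^{c_3}$, where $c_i$ is the coefficient of $C_i$ in $D$. Then the formula
$$\phi(f)=f\,h_D\,t^D\qquad\text{for }D\in\Lambda,\quad f\in\Gamma(X,\O_X(D))\subset\C(a,b)^G$$
defines a ring homomorphism on $\Cox(X)$. It is injective, since by Lemma~\ref{lem_class_group} different $D\in\Lambda$ give different monomials $t^D$. If $f\neq0$ and $H=\ddiv(f)+D$ is the zero divisor of this section, then
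\begin{equation}\label{eq_section}
\phi(f)=h_H\,t^H\qquad\text{up to a nonzero constant.}
\end{equation}
In particular $\phi$ takes values in $\C[a,b]\otimes\C[T]$.

\begin{prop}\label{prop_images}
The homomorphisms $\phi$ and $\ophi$ have the same image.
\end{prop}

\begin{proof}
Every effective divisor $H$ is linearly equivalent to an element of $\Lambda$, so by \eqref{eq_section} the image of $\phi$ contains $h_Ht^H$. Taking for $H$ the exceptional curves and the $C_i$, we see that it contains $\ophi(A)$.

Conversely, fix $D\in\Lambda$. Scalars preserve $D$ by Proposition~\ref{prop_resolution}(3), and $h_D$ is homogeneous. Hence the vector space $h_D\cdot\Gamma(X,\O_X(D))\subset\C[a,b]$ is stable under all substitutions $(a,b)\mapsto(sa,sb)$ with $s\in\C^*$, and so it is spanned by forms. It is therefore enough to show that $\phi(f)\in\ophi(A)$ when $fh_D$ is a form.

Let $H$ be the zero divisor of such a section. A form is a product of linear factors, so $\kappa^*H$ is supported on lines. Thus every component of $H$ is an exceptional curve, one of the $C_i$, or an ordinary fibre. Up to a constant, $h_Ht^H$ is the product of the elements $h_Ct^C$ over the components $C$ of $H$, counted with multiplicity. In the first two cases $h_Ct^C$ is the image of a variable. For an ordinary fibre, \eqref{eq_monomials} gives
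$$h_Ct^C=(\lambda\sigma_1^{p_1}+\mu\sigma_2^{p_2})\,t_0=\ophi(\lambda M_1+\mu M_2).$$
By \eqref{eq_section} we conclude that $\phi(f)\in\ophi(A)$.
\end{proof}

\begin{thm}\label{thm_equation}
Let $X$ be the minimal resolution of $\C^2/G$, where $G\subset GL(2,\C)$ is finite, small and not cyclic. There is an isomorphism of $\Cl(X)$-graded rings
$$\Cox(X)\simeq A/(M_1+M_2+M_3).$$
In other words, $\Spec\Cox(X)$ is $T$-equivariantly isomorphic to the hypersurface $S$ of Construction~\ref{constr_S}.
\end{thm}

\begin{proof}
Both $\phi$ and $\ophi$ preserve the $\Cl(X)$-gradings and $\phi$ is injective, so Proposition~\ref{prop_images} gives $\Cox(X)\simeq A/\ker\ophi$.

The intersection matrix is nondegenerate, so the $n$ monomials $\ophi(y_0)$, $\ophi(y_{i,j})$ are algebraically independent. The coprime forms $\sigma_1,\sigma_2$ are algebraically independent too, since the map $(\sigma_1,\sigma_2)\colon\C^2\to\C^2$ has a one-point fibre over the origin and hence is dominant. It follows that $\ophi(A)$ is a domain of dimension at least $n+2$, and $\ker\ophi$ is a prime ideal of height at most one.

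By \eqref{eq_klein} and \eqref{eq_monomials} this ideal contains $M_1+M_2+M_3$. The trinomial is irreducible, because as a polynomial in $y_{1,1}$ it has degree one and coprime coefficients. Therefore it generates $\ker\ophi$.
\end{proof}

\section{Generators}\label{section_generators}

\subsection{Invariants of the commutator subgroup}
Proposition~\ref{prop_images} already lists generators of $\Cox(X)$. In \cite{DB} the polynomials $\sigma_i$ are introduced differently, as three semi-invariant forms (homogeneous eigenvectors of $G$) which generate $\C[a,b]^{[G,G]}$. We check that these are the ground forms.

\begin{lem}\label{lem_invariants}
The ground forms are semi-invariant and generate $P=\C[a,b]^{[G,G]}$. Up to order and constant factors, they are the only triple of semi-invariant forms which generates $P$.
\end{lem}

\begin{proof}
A form is semi-invariant exactly when its zero divisor on $\P^1$ is a sum of orbits, that is, when it is a constant times a product of ground forms and forms \eqref{eq_pencil}. Semi-invariant forms are fixed by $[G,G]$. They span $P$, because the action of the abelian group $G/[G,G]$ on each graded piece of $P$ is diagonalizable. This proves the first claim.

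The polynomial $x_1^{p_1}+x_2^{p_2}+x_3^{p_3}$ is irreducible by Eisenstein's criterion, and $\dim P=2$, so \eqref{eq_klein} generates all relations among the $\sigma_i$. Let $\mathfrak{m}\subset P$ be the ideal spanned by the forms of positive degree. Since $p_i\geq2$, the ground forms are a basis of $\mathfrak{m}/\mathfrak{m}^2$. By the factorization above, a non-constant semi-invariant form which is not proportional to a ground form lies in $\mathfrak{m}^2$. This proves the second claim.
\end{proof}

\subsection{The embedded Cox ring}

\begin{thm}\label{thm_generators}
The map $\phi$ identifies $\Cox(X)$ with the subalgebra of $\C[a,b]^{[G,G]}\otimes\C[T]$ generated by
\begin{enumerate}
\item $\sigma_i(a,b)\,t_{i,n_i}$ for $i=1,2,3$, and
\item the characters $t^{E_0}$ and $t^{E_{i,j}}$ for $i=1,2,3$ and $1\leq j\leq n_i$, whose exponents are the columns of the intersection matrix.
\end{enumerate}
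\end{thm}

\begin{proof}
The map $\phi$ is injective, and by Proposition~\ref{prop_images} its image is generated by the listed elements. They lie in $\C[a,b]^{[G,G]}\otimes\C[T]$ by Lemma~\ref{lem_invariants}.
\end{proof}

\begin{rem}
In \cite{DB} the forms are matched with the branches only by requiring that $p_i\deg\sigma_i$ be independent of $i$. For our numbering this product is $N$, so the only remaining freedom is to permute forms with equal $p_i$. Such a permutation does not change $\ker\ophi$, because its computation in Theorem~\ref{thm_equation} used only \eqref{eq_klein} and the coprimality of the forms. Rescaling the $\sigma_i$ does not change the subalgebra. Hence the elements (1) and (2) generate a graded copy of $\Cox(X)$ for every choice allowed in \cite{DB}.
\end{rem}

\subsection{An example}

\begin{ex}
Let $G\subset SL(2,\C)$ be the quaternion group, which gives the singularity $D_4$. Here $N=4$, $p_i=2$ and $n_i=1$, and we drop the index $j$. The ground forms are
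$$\sigma_1=a^2+b^2,\qquad\sigma_2=\sqrt{-1}\,(a^2-b^2),\qquad\sigma_3=2\sqrt{-1}\,ab.$$
Identifying the variables with their images, we obtain the generators
$$x_i=\sigma_it_i,\qquad y_i=t_0/t_i^2\quad(i=1,2,3),\qquad y_0=t_1t_2t_3/t_0^2,$$
with the relation $y_1x_1^2+y_2x_2^2+y_3x_3^2=0$.

To see Proposition~\ref{prop_images} at work, take the invariant $a^4+b^4=\frac12(\sigma_1^2-\sigma_2^2)$, which is a regular function on $X$. Its divisor is $2E_0+E_1+E_2+E_3+F$, where $F$ is an ordinary fibre. The corresponding factorization in the Cox ring is
$$a^4+b^4=y_0^2\,y_1y_2y_3\cdot\tfrac12\,(y_1x_1^2-y_2x_2^2).$$
\end{ex}

\end{document}
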